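\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{Sharp growth rates for wild stable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delete each edge of the complete bipartite graph $K_{\Z,\Z}$ independently with probability $q$, and let every vertex prefer neighbours of larger index. Angel, Holroyd, Hutchcroft and Levy proved that each stable matching of this graph is either \emph{tame}, with logarithmically long edges, or \emph{wild}, with exponentially long edges. We find the sharp form of this dichotomy. In every wild stable matching the longest edge crossing $n$ has length at least $q^{-n/3+o(n)}$, and neither the constant $1/3$ nor the error term can be improved. We also determine all possible pairs of lower and upper exponential growth rates, all scaling limits of the logarithm of the length and, below a sharp doubly exponential threshold, all possible asymptotics of this logarithm.
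\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how long the edges of a stable matching of the random bipartite graph on $\Z$ have to be. Stability is meant in the sense of Gale and Shapley \cite{GS}, and the model is due to Angel, Holroyd, Hutchcroft and Levy \cite{AHHL}. They found that its stable matchings are of two kinds. Countably many have the law of a shifted Mallows permutation of $\Z$ \cite{Mallows,GO}, and their edges are logarithmically long. All the others have exponentially long edges. We identify the optimal constant in each case, and then describe the range of behaviour of the second kind.

Let us set up the model. Throughout, we fix $p\in(0,1)$ and write $q=1-p$ and $Q=1/q$. For each $i\in\Z$ there is a male and a female of \textbf{index} $i$. Each male--female pair is \textbf{compatible} with probability $p$, independently of the others, and the compatible pairs are the edges of the graph $G=K_{\Z,\Z}(p)$. Given a matching $\sigma$ of $G$, we write $\sigma(i)$ for the index of the partner of male $i$, and $\sigma^{-1}(j)$ for the index of the partner of female $j$, using the value $-\infty$ when there is no partner. The matching is \textbf{stable} if there is no compatible pair consisting of a male $i$ and a female $j$ with $\sigma(i)<j$ and $\sigma^{-1}(j)<i$.

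An edge \textbf{crosses} $n+\frac12$ if one endpoint has index at most $n$ and the other has index greater than $n$. Its length is the difference of the two indices. Let $M_\sigma(n)$ be the supremum of the lengths of the edges of $\sigma$ crossing $n+\frac12$, or zero if there are none, and define the \textbf{profile} of $\sigma$ by
\[
h_\sigma(n)=\log_Q\max\{M_\sigma(n),1\}.
\]
We call $\sigma$ \textbf{locally finite} if $M_\sigma(n)$ is finite for one, and hence every, $n$. Following \cite{AHHL}, we call it \textbf{tame} if $M_\sigma(n)=O(\log|n|)$ as $|n|\to\infty$. Its \textbf{lower} and \textbf{upper growth rates} are
\[
\alpha(\sigma)=\liminf_{n\to+\infty}\frac{h_\sigma(n)}{n}
\qquad\text{and}\qquad
\beta(\sigma)=\limsup_{n\to+\infty}\frac{h_\sigma(n)}{n},
\]
and it is \textbf{wild} if $\alpha(\sigma)>0$.

The main theorem of \cite{AHHL} states that almost surely every stable matching of $G$ is tame or wild. It is remarked there that $\alpha(\sigma)$ is bounded below, over wild $\sigma$, by an unspecified positive constant depending on $q$. In the other direction, a wild stable matching with $\beta(\sigma)\le2$ is constructed \cite[Proposition 16]{AHHL}. We know of no later improvement of either bound. Our first result closes the gap.

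\begin{thm}[Sharp dichotomy]\label{thm:main}
Almost surely, every stable matching $\sigma$ of $G$ satisfies one of the following.
\begin{enumerate}
\item[\emph{i.}] It is tame, and $\limsup M_\sigma(n)/\log_Q|n|=1$ both as $n\to+\infty$ and as $n\to-\infty$.
\item[\emph{ii.}] It is wild, and $\alpha(\sigma)\ge\frac13$. That is, $M_\sigma(n)\ge q^{-n/3+o(n)}$ as $n\to+\infty$.
\end{enumerate}
Moreover, almost surely, for every sequence $\eps_n\to0$ there is a locally finite wild stable matching with $M_\sigma(n)\le q^{-(1/3-\eps_n)n}$ for infinitely many $n\geq1$.
\end{thm}

Thus the constant $1/3$ is attained, and no rate of convergence in (ii) is valid for all wild matchings. The main content of the theorem concerns the wild case. The upper bound in (i) is due to Gnedin and Olshanski \cite[Remark 5.2]{GO}, who conjectured that it is sharp; we include a short proof that it is.

The optimal constant for the upper growth rate turns out to be $1$. The two optima cannot be attained by the same matching, and the exact trade-off is as follows.

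\begin{thm}[Growth rates]\label{thm:rates}
Almost surely, the set of pairs $(\alpha(\sigma),\beta(\sigma))$, as $\sigma$ ranges over the locally finite wild stable matchings of $G$, is
\[
\Bigl\{(\alpha,\beta): 1\le\beta<\infty,\ \ \beta-\sqrt{\beta^2-\beta}\le\alpha\le\beta\Bigr\}
\cup\Bigl\{(\alpha,\infty):\tfrac13\le\alpha\le\infty\Bigr\}.
\]
\end{thm}

The lower boundary $\beta-\sqrt{\beta^2-\beta}$ decreases to $1/2$ as $\beta\to\infty$, so there is a jump at $\beta=\infty$. The next theorem explains this jump. Unless the edges of a matching are sometimes \emph{doubly} exponentially long, its profile obeys a stronger constraint, and this is the only constraint. The profile of a locally finite wild matching is always within $o(1)$ of a non-decreasing function (see \eqref{eq:hf}), so nothing is lost by considering only such functions.

\begin{thm}[Classification of profiles]\label{thm:profiles}
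The following hold almost surely, simultaneously for all non-decreasing $f:\N\to[0,\infty)$.
\begin{enumerate}
\item[\emph{i.}] If
\begin{equation}\label{eq:test}
\liminf_{n\to\infty}\frac1{n^2}\sum_{i=1}^nf(i)\ge\frac12,
\end{equation}
then there is a wild stable matching with $h_\sigma(n)\sim f(n)$.
\item[\emph{ii.}] Conversely, if there is a wild stable matching with $h_\sigma(n)\sim f(n)$, and if
\begin{equation}\label{eq:doubly}
\limsup_{n\to\infty}\tfrac1n\log_Qf(n)<\tfrac13,
\end{equation}
then \eqref{eq:test} holds.
\end{enumerate}
Statement \emph{(ii)} becomes false if equality is allowed in \eqref{eq:doubly}.
\end{thm}

Beyond the threshold \eqref{eq:doubly} we do not classify the profiles themselves, but we can describe their scaling limits with no growth assumption. A non-decreasing function $\phi:(0,\infty)\to[0,\infty]$ is a \textbf{scaling limit} of $\sigma$ if, for some sequence $S_j\to\infty$, we have $h_\sigma(\lceil xS_j\rceil)/S_j\to\phi(x)$ at every continuity point $x$ of $\phi$.

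\begin{thm}[Scaling limits]\label{thm:limits}
Almost surely, the scaling limits of the locally finite wild stable matchings of $G$ are exactly the non-decreasing functions $\phi:(0,\infty)\to[0,\infty]$ that satisfy, with $\kappa=\phi(0+)$,
\begin{equation}\label{eq:admissible}
\int_\kappa^x\phi(u)\,du\ge\frac{(x-\kappa)^2}{2}\qquad\text{for all }x>\kappa.
\end{equation}
\end{thm}

The exponents $1/2$ and $1$ have counterparts in the work of Bollob\'as and Erd\H{o}s \cite{BE} on the random graph on $\N$ with edge probability $q$. There a clique of size $n$ appears among the first $q^{-n/2+o(n)}$ vertices, while the best exponential bound for the $n$th vertex of an infinite clique, valid for all large $n$, is $q^{-n+o(n)}$. The exponent $1/3$ arises because a stable matching can also use long stretches of short edges.

\medskip
\paragraph{\textbf{About the proofs}}
Suppose that the edges of a wild stable matching that cross $n+\frac12$ have length at most $Q^{cn}$. By stability, the males at their upper ends are incompatible with the females at their upper ends. A first moment bound then shows that at most about $2cn$ males in $[1,n]$ have partners above $n$. Now suppose in addition that many edges join males of index $o(n)$ to females of index greater than $n$. These females are incompatible with nearly all the other males in $[1,n]$, so there are at most about $cn$ of those. Adding the two counts gives $3c\ge1$.

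It matters here that there are \emph{many} such edges, since a single female is incompatible with about $qn$ of the males at no cost. To find them, we show that a stable matching is tame if, for arbitrarily large $n$, the lower endpoints of the edges crossing $n+\frac12$ have small density in every interval $[1,t]$. The proof chains together many applications of a coupling estimate from \cite{AHHL}. The use of this estimate in a union bound, and the use of large incompatible sets, both come from \cite[Section 4]{AHHL}.

Our constructions refine the greedy construction of \cite[Section 5]{AHHL} in two ways. We choose partners in large batches, by the second moment method familiar from the study of cliques \cite{BE}, and we insert long stretches of the tame matching between the batches.

\section{Cuts and the tame stable matchings}

We first collect the results that we need from \cite{AHHL}; numbers refer to the arXiv version. Intervals of indices are intervals of integers, and implicit constants may depend on $q$.

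Given a perfect, locally finite matching, let $L_+(n)$ be the number of males of index at most $n$ whose partners have index greater than $n$, and let $L_-(n)$ be the corresponding number of females. The difference $L_+(n)-L_-(n)$ does not depend on $n$, and is called the \textbf{flow}. If $A,B\subseteq\Z$ are infinite and bounded above, then the subgraph of $G$ spanned by the males in $A$ and the females in $B$ has a unique stable matching $\sigma_{A,B}$, which is almost surely perfect \cite[Proposition 1]{AHHL}. It is obtained by letting the males, in decreasing order, each take the best compatible female who is still free. Write $\tau_{m,k}=\sigma_{(-\infty,m],(-\infty,m+k]}$.

\begin{prop}[{\cite[Theorems 2 and 3, Propositions 5 and 7]{AHHL}}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item[\emph{i.}] Almost surely, every stable matching is tame or wild, and every locally finite stable matching is perfect.
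\item[\emph{ii.}] Almost surely, there is exactly one tame stable matching $\sigma_k$ of each flow $k\in\Z$, and $\tau_{m,k}\to\sigma_k$ pointwise as $m\to\infty$. The law of $i\mapsto\sigma_k(i)-k$ is the Mallows measure on permutations of $\Z$ with parameter $q$.
\item[\emph{iii.}] There are constants $C<\infty$ and $\theta\in(0,1)$ such that, for all $m\in\Z$ and $r\ge0$,
\[
\P\bigl(\tau_{m,0}(i)\ne\tau_{m+1,0}(i)\text{ for some }i\le m-r\bigr)\le C\theta^r.
\]
\item[\emph{iv.}] The set of $n$ such that no edge of $\sigma_0$ crosses $n+\frac12$ stochastically dominates an i.i.d.\ Bernoulli subset of $\Z$ of positive density.
\end{enumerate}
\end{prop}

We call the integers in (iv) \textbf{cuts}, and we call an interval $(n,n']$ between consecutive cuts a \textbf{block}. Thus $\sigma_0$ permutes each block. By (iv), the Borel--Cantelli lemma and the law of large numbers, there is a constant $\rho_0>0$ such that almost surely, for all large $m$,
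\begin{gather}
\text{every block that meets $[1,m]$ has at most $\log^2m$ elements, and}\label{eq:gaps}\\
\text{at least $\rho_0m$ blocks of size one lie in $(m,5m/4]$.}\label{eq:singletons}
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:main}.i]
We show that almost surely
\begin{equation}\label{eq:displacement}
\limsup|\sigma_0(i)-i|/\log_Q|i|=1\qquad\text{as }i\to+\infty\text{ and as }i\to-\infty.
\end{equation}
By Proposition \ref{prop:known}.ii the same then holds for each $\sigma_k$. This implies the claim, because the male endpoint $i$ of any edge crossing $n+\frac12$ then satisfies $i\sim n$ as $|n|\to\infty$. The upper bound in \eqref{eq:displacement} is \cite[Remark 5.2]{GO}.

For the lower bound, let $\xi_i=\#\{j<i:\sigma_0(j)>\sigma_0(i)\}$. The corresponding quantity for $\tau_{m,0}$ is the number of free females that male $i$ passes over when he chooses. These numbers are independent, and each is at least $s$ with probability $q^s$. By Proposition \ref{prop:known}.iii, $\tau_{m,0}$ agrees with $\sigma_0$ on any given half-line $(-\infty,n]$ once $m$ is large, so the $\xi_i$ are i.i.d.\ with this law. Since $\sigma_0$ permutes each block,
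\begin{equation}\label{eq:inversions}
i-\sigma_0(i)=\xi_i-\#\{j>i:\sigma_0(j)<\sigma_0(i)\}.
\end{equation}
Suppose that $\xi_{i+s}<s$ for all $s\ge1$. Then \eqref{eq:inversions} gives $\sigma_0(j)>i$ for all $j>i$. Hence $i$ is a cut, and $i-\sigma_0(i)=\xi_i$.

Fix $\eps\in(0,1)$ and a sign, and let $i_r=\pm\lfloor r^{1+\eps}\rfloor$. Consider the event that $\xi_{i_r}\ge(1-\eps)\log_Q|i_r|$ and that $\xi_{i_r+s}<s$ for $1\le s\le\log^2|i_r|$. For large $r$ these events are independent, with probabilities at least $q|i_r|^{-(1-\eps)}\prod_{s\ge1}(1-q^s)$. The sum diverges, so infinitely many of them occur. On the other hand, by the first Borel--Cantelli lemma, for all large $|i|$ we have $\xi_{i+s}<s$ for every $s>\log^2|i|$. Therefore $i_r-\sigma_0(i_r)\ge(1-\eps)\log_Q|i_r|$ infinitely often.
\end{proof}

\section{Lower bounds for wild stable matchings}

In this section we prove the lower bounds in all four theorems. A matching that is not locally finite has $h_\sigma\equiv\infty$, so we consider only locally finite stable matchings, which are perfect. Let $R_\sigma(n)$ be the largest index of a partner of an individual of index at most $n$, and let $f_\sigma(n)=\log_QR_\sigma(n)$ for $n\ge1$. The function $R_\sigma$ is non-decreasing, $R_\sigma(n)\ge n$, and for $n\ge0$ we have $R_\sigma(n)-n\le M_\sigma(n)\le R_\sigma(n)+O_\sigma(1)$. Hence, if $\sigma$ is wild,
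\begin{equation}\label{eq:hf}
h_\sigma(n)=f_\sigma(n)+o(1)\qquad\text{as }n\to+\infty.
\end{equation}
For $t\le u$, let $\Lambda(t,u)=\Lambda_\sigma(t,u)$ be the number of edges of $\sigma$ with one endpoint of index at most $t$ and the other of index greater than $u$. The two main steps are the following.

\begin{prop}\label{prop:many}
Almost surely, for every locally finite wild stable matching and every $c\in(0,\frac13)$, we have $\Lambda(n,Q^{cn})\to\infty$ as $n\to\infty$.
\end{prop}

\begin{prop}\label{prop:sum}
Almost surely, for every locally finite wild stable matching $\sigma$ and every $a>3$,
\[
\sum_{\kappa<i\le n}f_\sigma(i)\ge\frac{(n-\kappa)^2}{2}-o(n^2)\qquad\text{as }n\to\infty,
\]
uniformly over real $\kappa$ with $f_\sigma(\lceil a\log_Qn\rceil)\le\kappa\le n$.
\end{prop}

We first deduce the lower bounds from these propositions.

\begin{proof}[Proof of Theorems \ref{thm:main}.ii and \ref{thm:profiles}.ii]
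For each $c\in(0,1/3)$, Proposition \ref{prop:many} gives $R_\sigma(n)>Q^{cn}$ for all large $n$. Thus $\alpha(\sigma)\ge1/3$.

Now let $h_\sigma\sim f$, where $f$ satisfies \eqref{eq:doubly}. Then $\sigma$ is locally finite, $f_\sigma\sim f$, and $f_\sigma(n)=O(Q^{cn})$ for some $c\in(0,1/3)$. Choose $a>3$ with $ac<1$. Then $\kappa=f_\sigma(\lceil a\log_Qn\rceil)=O(n^{ac})=o(n)$, and Proposition \ref{prop:sum} gives \eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of necessity in Theorems \ref{thm:rates} and \ref{thm:limits}]
Write $\alpha=\alpha(\sigma)$ and $\beta=\beta(\sigma)$. We know that $1/3\le\alpha\le\beta$. Suppose that $\beta<\infty$, so that $f_\sigma$ satisfies \eqref{eq:test}. For each $\eps>0$ there are arbitrarily large $n$ such that
\[
f_\sigma(i)\le\min\{(\beta+\eps)i,(\alpha+\eps)n\}+O_{\sigma,\eps}(1)\qquad\text{for all }1\le i\le n.
\]
Summing over $i$ and letting $\eps\to0$, we get
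\begin{equation}\label{eq:region}
\alpha-\frac{\alpha^2}{2\beta}\ge\frac12.
\end{equation}
For $0<\alpha\le\beta<\infty$ this is equivalent to $\beta\ge1$ and $\alpha\ge\beta-\sqrt{\beta^2-\beta}$.

Next, let $\phi$ be a scaling limit of $\sigma$ along $(S_j)$, and let $x>\kappa=\phi(0+)$. We may assume that $\phi$ is finite on $(0,x)$, since otherwise the integral in \eqref{eq:admissible} is infinite. Take $\kappa<\kappa'<x'<x$, with $x'$ a continuity point, and let $n=\lceil x'S_j\rceil$. There is a continuity point $\eta>0$ with $\phi(\eta)<\kappa'$, so for large $j$ we have
\[
f_\sigma(\lceil4\log_Qn\rceil)\le f_\sigma(\lceil\eta S_j\rceil)\le\kappa'S_j.
\]
Proposition \ref{prop:sum} and bounded convergence give $\int_{\kappa'}^{x'}\phi\ge(x'-\kappa')^2/2$. Now let $\kappa'\downarrow\kappa$ and $x'\uparrow x$.
\end{proof}

The proofs of the propositions use three lemmas. The first says that, in a wild matching, the edges crossing $n+\frac12$ cannot be sparse at every scale.

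\begin{lemma}\label{lem:dense}
There is $\delta=\delta(q)>0$ such that almost surely, for every locally finite wild stable matching, there are integers $t_n\le n$ with $t_n\to\infty$ and $\Lambda(t_n,n)>\delta t_n$ for all large $n$.
\end{lemma}

\begin{proof}
It suffices to treat matchings of a fixed flow $k$. Let $\delta\in(0,1/4)$. Let $\mathcal A_j$ be the family of pairs
\[
A=(-\infty,0]\cup A^+,\qquad B=(-\infty,k]\cup(k+B^+),
\]
where $A^+$ and $B^+$ are $j$-element subsets of $[1,(1+2\delta)j]$. For such a pair, form $A'$ and $B'$ by deleting the largest elements of $A$ and $B$. Relabelling each of $A$ and $B$ in increasing order by $(-\infty,j]$ turns $(\sigma_{A',B'},\sigma_{A,B})$ into a copy of $(\tau_{j-1,0},\tau_{j,0})$, and does not increase the label of any male. By Proposition \ref{prop:known}.iii, the statement
\begin{equation}\label{eq:agree}
\sigma_{A,B}(i)=\sigma_{A',B'}(i)\qquad\text{for all }i\in A\text{ with }i\le j/2
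\end{equation}
therefore fails with probability $O(\theta^{j/2})$. Fix $\delta$ so small that
\[
|\mathcal A_j|=\binom{\lfloor(1+2\delta)j\rfloor}{j}^2\le\theta^{-j/4}\qquad\text{for all }j.
\]
Then almost surely there is $j_0$ such that \eqref{eq:agree} holds for all $j\ge j_0$ and all $(A,B)\in\mathcal A_j$.

Let $\sigma$ be a locally finite wild stable matching of flow $k$, and choose $i_0$ with $\sigma(i_0)\ne\sigma_k(i_0)$. Let $J>\max\{j_0,2|i_0|,|k|\}$ be any integer so large that $\tau_{J,k}(i_0)=\sigma_k(i_0)$ and
\begin{equation}\label{eq:Jlarge}
\frac{j+k}{1-\delta}\le k+(1+2\delta)j\qquad\text{for all }j\ge J.
\end{equation}
Let $n\ge R_\sigma(J+|k|)$. We claim that $\Lambda(t,n)>\delta t$ for some $t\in[1,n]$. Any such $t$ exceeds $J$, because $\Lambda(J,n)=0$. As $J$ can be arbitrarily large, the lemma then follows by taking $t_n$ to be the largest such $t$.

Suppose that the claim fails. Let $A$ be the set of males, and $B$ the set of females, in $(-\infty,n]$ whose partners are also in $(-\infty,n]$. The restriction of $\sigma$ to $A$ and $B$ is stable, so it equals $\sigma_{A,B}$. Both sets contain $(-\infty,J+|k|]$, and
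\[
|A\cap(0,n]|=n-L_+(n)=n-k-L_-(n)=|B\cap(k,n]|.
\]
Call this number $m$. For $J\le j\le m$, let $A_j$ consist of $(-\infty,0]$ and the next $j$ elements of $A$, and let $B_j$ consist of $(-\infty,k]$ and the next $j$ elements of $B$.

If $b=\max B_j$, then $b-k-j$ females of index at most $b$ have partners above $n$. Thus $b-k-j\le\Lambda(b,n)\le\delta b$, and $b\le k+(1+2\delta)j$ by \eqref{eq:Jlarge}. In the same way $\max A_j\le j/(1-\delta)\le(1+2\delta)j$. So $(A_j,B_j)\in\mathcal A_j$, and repeated use of \eqref{eq:agree} gives
\[
\sigma(i_0)=\sigma_{A_m,B_m}(i_0)=\dots=\sigma_{A_J,B_J}(i_0)=\tau_{J,k}(i_0)=\sigma_k(i_0).
\]
This contradicts the choice of $i_0$.
\end{proof}

Call a pair $(X,Y)$ of finite sets of positive integers \textbf{incompatible} if no male in $X$ is compatible with a female in $Y$, or if the same holds with the genders exchanged.

\begin{lemma}\label{lem:incompatible}
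For each $\eps\in(0,1)$ there is an integer $b(\eps)$ such that almost surely the following hold for all large $\ell$ and $n$, and all incompatible pairs $(X,Y)$.
\begin{enumerate}
\item[\emph{i.}] If $|X|=|Y|=\ell$, then $\sum_{x\in X}\log_Qx+\sum_{y\in Y}\log_Qy\ge(1-\eps)\ell^2$.
\item[\emph{ii.}] If $X\subseteq[1,n]$ and $|Y|\ge b(\eps)$, then $|X|\le\log_Q(\max Y)+\eps n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of $2\ell$-tuples of positive integers with product at most $P$ is bounded by $\sum(P/x_1\cdots x_{2\ell})^{1+\eps}=P^{1+\eps}\zeta(1+\eps)^{2\ell}$, where the sum is over all tuples. Taking $P=Q^{(1-\eps)\ell^2}$ shows that (i) fails for a given $\ell$ with probability at most $2q^{\eps^2\ell^2}\zeta(1+\eps)^{2\ell}$. This is summable.

For (ii), choose $b=b(\eps)$ with $q^{\eps b/2}\le1/4$, and let $h\in[0,n]$ be an integer. The probability that there is an incompatible pair with $X\subseteq[1,n]$, $|X|\ge h+\eps n/2$, $Y\subseteq[1,Q^h]$ and $|Y|=b$ is at most
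\[
2\cdot2^nQ^{hb}q^{(h+\eps n/2)b}\le2^{1-n}.
\]
This is summable over $h$ and $n$. Now take $h=\lceil\log_Q\max Y\rceil$, noting that (ii) is trivial if $h>n$.
\end{proof}

Write $L(n)=\min\{L_+(n),L_-(n)\}$. For a matching of flow $k$ we have $\Lambda(n,n)=2L(n)+|k|$.

\begin{lemma}\label{lem:two}
Let $\eps\in(0,1)$. Almost surely, for every locally finite stable matching and all large $n$, the following hold for all integers $t\in[0,n]$ and all real $H\ge n$.
\begin{enumerate}
\item[\emph{i.}] $(1-\eps)\bigl(L(n)-\Lambda(n,H)\bigr)\le2\log_QH$.
\item[\emph{ii.}] If $\Lambda(t,n)-\Lambda(t,H)\ge2b(\eps)$, then $L(n)\ge n-t-\log_QH-2\eps n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stability has the following consequence.
\begin{equation}\label{eq:upper}
\text{A male and a female above $n$, both with partners in $(-\infty,n]$, are incompatible.}
\end{equation}
At least $\ell=L(n)-\Lambda(n,H)$ individuals of each gender in $(n,H]$ have partners in $(-\infty,n]$. So (i) follows from Lemma \ref{lem:incompatible}.i if $\ell$ is large enough for that lemma to apply. For smaller $\ell$ it holds because $H\ge n$ is large.

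In (ii), we may suppose by symmetry that there is a set $Y\subseteq(n,H]$ of $b(\eps)$ females with partners in $(-\infty,t]$. Let $X$ be the set of males in $(t,n]$ with partners in $(-\infty,n]$. Each member of $X$ and each member of $Y$ prefer one another to their partners, so $(X,Y)$ is incompatible. If $k$ is the flow, then $|X|\ge n-t-L(n)-|k|$, and Lemma \ref{lem:incompatible}.ii gives the claim.
\end{proof}

From now on we work on the event that these lemmas hold for every rational $\eps\in(0,1)$.

\begin{proof}[Proof of Proposition \ref{prop:many}]
We first show that $\Lambda(n,n^2)\to\infty$. Otherwise $\Lambda(n,n^2)$ is bounded along an infinite sequence of $n$, to which we restrict. Lemma \ref{lem:two}.i, with $H=n^2$, gives $L(n)=O(\log n)$. With $t_n$ as in Lemma \ref{lem:dense} we have $\delta t_n<\Lambda(n,n)$, so $t_n=O(\log n)$ too. Moreover,
\[
\Lambda(t_n,n)-\Lambda(t_n,n^2)\ge\delta t_n-\Lambda(n,n^2)\to\infty.
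\]
Lemma \ref{lem:two}.ii, with $\eps=1/4$, now gives $L(n)\ge n/2-O(\log n)$, a contradiction.

Next let $c>0$ and $H=Q^{cn}$, and suppose that $\Lambda(n,H)$ is bounded along an infinite sequence of $n$. Put $t=\lceil\sqrt n\,\rceil$. Along this sequence,
\[
\Lambda(t,n)-\Lambda(t,H)\ge\Lambda(t,t^2)-\Lambda(n,H)\to\infty.
\]
The two parts of Lemma \ref{lem:two} give $(1-c-o(1))n\le L(n)\le(2c+o(1))n$. Hence $c\ge1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Fix a small rational $\eps>0$, and let $t=\lceil a\log_Qn\rceil$ and $H=R_\sigma(t)$. Since $Q^{t/a}\ge n$, Proposition \ref{prop:many} gives $\Lambda(t,n)\to\infty$. In particular $H>n$ for large $n$, while $\Lambda(t,H)=0$. As $\log_QH\le\kappa$, Lemma \ref{lem:two}.ii gives
\[
L(n)\ge\ell:=\lfloor n-\kappa-3\eps n\rfloor
\]
for large $n$. If $\ell<\eps n$, then $(n-\kappa)^2=O(\eps^2n^2)$ and the trivial lower bound of zero suffices.

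Otherwise, consider the $\ell$ lowest males in $(-\infty,n]$ whose partners lie above $n$. The $s$th of them has index at most $n-\ell+s$, so his partner has index at most $R_\sigma(n-\ell+s)$. The same holds for the females. By \eqref{eq:upper} and Lemma \ref{lem:incompatible}.i, applied to the two sets of partners,
\[
2\sum_{\kappa<i\le n}f_\sigma(i)\ge2\sum_{s=1}^\ell f_\sigma(n-\ell+s)\ge(1-\eps)\ell^2\ge(n-\kappa)^2-O(\eps n^2).
\]
Since $\eps$ was arbitrary, the proposition follows.
\end{proof}

\section{Constructing wild stable matchings}\label{sec:procedure}

We now isolate an almost sure property of $G$ that allows partners to be chosen in batches. Once it holds, all of our constructions are deterministic, so they succeed for all choices of their parameters at once.

The \textbf{rank} $\nu(v)$ of an individual $v$ of index $i\ge1$ is $2i$ for a male and $2i+1$ for a female. For an integer $g\ge1$, define $T(g)=\lceil Q^{g+\sqrt g}\rceil$ and the \textbf{window}
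\[
W(v,g)=\bigl(\nu(v)T(g),(\nu(v)+1)T(g)\bigr].
\]
If $\nu(v)<\nu(v')$ and $g\le g'$, then $W(v,g)$ lies entirely below $W(v',g')$.

A \textbf{request of size $y$}, where $y\in\N$, consists of a set $V$ of individuals with indices in $[1,y^2]$, together with the following data for each $v\in V$.
\begin{itemize}
\item An integer \textbf{level} $g_v\in[y,y^2]$, non-decreasing in $\nu(v)$.
\item Disjoint sets $U_v$ and $Z_v$ of individuals of the same gender as $v$, not containing $v$. The indices in $Z_v$ lie in $[1,y^2]$. Those in $U_v$ are positive and lie below every window $W(v',g_{v'})$ with $v'\in V$.
\end{itemize}
We require that every set $J\subseteq V$ of individuals of a single gender satisfies
\begin{equation}\label{eq:budget}
\sum_{v\in J}\bigl(g_v-|U_v|\bigr)\ge\frac{|J|^2}{2}.
\end{equation}
A \textbf{candidate} for $v$ is an individual of the opposite gender, with index in $W(v,g_v)$, who is compatible with $v$, incompatible with every member of $U_v$, and incompatible with at least $q|Z_v|/2$ members of $Z_v$. A \textbf{solution} is a choice of a candidate $v^*$ for each $v\in V$ such that no two of the chosen individuals are compatible. The sets $Z_v$ are needed only for the last assertion of Theorem \ref{thm:main}, and are empty unless we say otherwise.

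\begin{lemma}\label{lem:request}
Almost surely there is $y_0$ such that every request of size at least $y_0$ has a solution.
\end{lemma}

\begin{proof}
In a request of size $y$ there are at most $2y^2$ individuals $v$. By \eqref{eq:budget}, each $U_v$ has fewer than $g_v\le y^2$ members, and their indices are at most $e^{O(y^2)}$. There are thus $e^{O(y^6)}$ requests of size $y$. It suffices to show that each has a solution except with probability $e^{-\Omega(y^7)}$.

Fix a request, with $y$ so large that $T(y)>y^2$. Whether an individual is a candidate depends only on the pairs that it forms with individuals lying below all the windows. These events are therefore independent of one another, and of the compatibilities between individuals in the windows.

A $\mathrm{Bin}(z,q)$ variable is at least $qz/2$ with probability at least $q/2$, since it is at most $z$ and has mean $qz$. So, with $w_v=\lceil y^2Q^{g_v-|U_v|}\rceil$, the number of candidates for $v$ is binomial with mean at least
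\[
\tfrac12pq\,Q^{g_v-|U_v|+\sqrt y}\ge2y^7w_v
\]
for large $y$. By the Chernoff bound, every $v$ has at least $y^7w_v$ candidates, except with probability $2y^2e^{-y^7/4}$. Condition on the candidate sets and suppose that this is so. For each $v$ form $y^7$ disjoint groups of $w_v$ candidates. This gives $y^7$ independent trials, each using one group for each $v$.

Let $\Xi$ be the number of solutions in one trial, and let $V_1$ and $V_2$ be the males and the females of $V$. Two independent uniform selections from the groups coincide exactly on $J_1\cup J_2$, where $J_e\subseteq V_e$, with probability at most $\prod_{v\in J_1\cup J_2}w_v^{-1}$. In that case they share $|J_1||J_2|\le(|J_1|^2+|J_2|^2)/2$ male--female pairs. By \eqref{eq:budget},
\[
\frac{\E[\Xi^2]}{\E[\Xi]^2}\le\prod_{e=1}^2\sum_{J\subseteq V_e}Q^{|J|^2/2}\prod_{v\in J}w_v^{-1}
\le\prod_{e=1}^2\sum_{J\subseteq V_e}y^{-2|J|}\le(1+y^{-2})^{2y^2}\le e^2.
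\]
Each trial thus succeeds with probability at least $e^{-2}$, and all of them fail with probability at most $(1-e^{-2})^{y^7}$.
\end{proof}

Fix a realization of $G$ for which Lemma \ref{lem:request}, Proposition \ref{prop:known}.i--ii, \eqref{eq:gaps} and \eqref{eq:singletons} hold. Increase $y_0$ so that $T(y)>y^2$ for all $y\ge y_0$, and let $N_0\ge2y_0$ be a sufficiently large cut. Each of our matchings is built by the following procedure.

Every index is declared either \textbf{quiet} or \textbf{active}, and we use the same words for the individuals of that index. The quiet indices form a union of blocks containing $(-\infty,N_0]$, and infinitely many indices are active. Quiet individuals keep their partners from $\sigma_0$. Each active index $i$ receives a level $g(i)$, non-decreasing in $i$, and each individual $v$ of that index receives the window $W(v,g(i))$.

The active individuals are divided into finite \textbf{batches}, consecutive in order of rank, which are treated in turn. To treat a batch, we solve a request whose set $V$ consists of the members of the batch who are still unmatched, and we match each $v\in V$ to $v^*$. We call $v$ \textbf{low} and $v^*$ \textbf{high}. The set $U_v$ always consists of all high individuals of the gender of $v$ created by earlier batches, together with any quiet individuals that we specify. The high members of $U_v$ lie in earlier windows, as the definition of a request demands. Their number is at most the number of active indices treated so far, in whole or in part.

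We call the construction \textbf{valid} if all its requests have size at least $y_0$, all windows consist of active indices, and each $v^*$ is incompatible with every quiet individual whose index lies between those of $v$ and $v^*$.

\begin{lemma}\label{lem:valid}
A valid construction produces a locally finite wild stable matching $\sigma$. For every active index $i$,
\[
h_\sigma(i)\le f_\sigma(i)=g(i)+O\bigl(\sqrt{g(i)}\bigr).
\]
\end{lemma}

\begin{proof}
The individual $v^*$ is free when it is chosen. It is not quiet, since windows are active. It is not already high, since windows are disjoint. It is not low, since at the time of a request of size $y$ all low individuals have index at most $y^2<T(y)$. So $\sigma$ is a perfect matching. No edge crosses $N_0+\frac12$, so $\sigma$ is locally finite and $M_\sigma(i)\le R_\sigma(i)$ for $i>N_0$.

Suppose that male $i$ and female $j$ are compatible, with $\sigma(i)<j$ and $\sigma^{-1}(j)<i$. They are not both quiet, because $\sigma_0$ is stable. They are not both high, by the definition of a solution and the choice of the sets $U_v$. Up to symmetry, two cases remain.
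\begin{itemize}
\item The female is high and the male is not. Her partner $v$ has index less than $i$. If male $i$ is low, then his window lies above that of $v$, contradicting $\sigma(i)<j$. If he is quiet, then the active index $j$ exceeds $\sigma_0(i)$, and so lies above the block of $i$. Thus $i$ lies between the indices of $v$ and $v^*$, and validity says that the pair is incompatible.
\item The male is low and the female is not high. Then $\sigma^{-1}(j)<i<\sigma(i)<j$, so she is not low. She is not quiet either, since her block would then contain the active index $i$.
\end{itemize}
Hence $\sigma$ is stable.

Let $i$ be active. Since windows are disjoint, at least one of the two individuals of index $i$ is low. This gives $i\le g(i)^2$ and $R_\sigma(i)\ge2iT(g(i))$. Since windows increase with rank, $R_\sigma(i)\le(2i+2)T(g(i))$. The formula for $f_\sigma(i)$ follows. In particular $R_\sigma(i)\ge Q^{\sqrt i}$ for infinitely many $i$, so $\sigma$ is not tame, and is therefore wild.
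\end{proof}

\section{Wild matchings with prescribed growth}

We apply the procedure three times. In the first application every index above $N_0$ is active.

\begin{proof}[Proof of Theorem \ref{thm:profiles}.i]
We begin by creating some slack. Let
\[
\eta(n)=\sup_{m\ge n}\Bigl(\frac12-\frac1{m^2}\sum_{i=1}^mf(i)\Bigr)_+,
\qquad
g(n)=\Bigl\lceil f(n)+2\max_{1\le m\le n}m\eta(m)+2\sqrt n\Bigr\rceil.
\]
By \eqref{eq:test}, $\eta$ decreases to zero and $f(n)\ge(\frac12-o(1))n$. So $g$ is non-decreasing and $g\sim f$. Moreover, for every $n\ge1$,
\[
D(n):=\sum_{i=1}^ng(i)-\frac{n^2}{2}\ge-\eta(n)n^2+\sum_{i=1}^n\bigl(2i\eta(n)+2\sqrt i\bigr)\ge n^{3/2},
\]
and in particular $g(n)\ge n/2$.

Declare every index $i>N_0$ active, with level $g(i)$. Let $s_0=N_0$, and let $s_{j+1}$ be the smallest minimizer of $D$ on $(s_j,\infty)$. The $j$th batch, for $j\ge0$, consists of the individuals with indices in $(s_j,s_{j+1}]$. We check that it gives a request of size $y=g(s_j+1)\ge N_0/2$. We have
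\[
s_{j+1}^{3/2}\le D(s_{j+1})\le D(s_j+1)\le(s_j+1)y\le2y^2,
\]
so $s_{j+1}\le y^2$. If $s_{j+1}>s_j+1$, then $D(s_{j+1})<D(s_{j+1}-1)$, which gives $g(s_{j+1})<s_{j+1}$. In either case, all levels in the batch lie in $[y,y^2]$.

It remains to verify \eqref{eq:budget} for a set $J$ of size $r$. If $j=0$, then $U_v$ is empty and the sum is at least $\sum_{i\le r}g(i)\ge r^2/2$. If $j\ge1$, write $s=s_j$. Then $|U_v|\le s$, and the sum is at least
\[
\sum_{i=s+1}^{s+r}\bigl(g(i)-s\bigr)=D(s+r)-D(s)+\frac{r^2}{2}\ge\frac{r^2}{2},
\]
because $s$ minimizes $D$ on $[s,\infty)$. The construction is valid, and Lemma \ref{lem:valid} and \eqref{eq:hf} give $h_\sigma\sim g\sim f$.
\end{proof}

The other two applications proceed in \textbf{stages}. At the start of stage $j\ge1$, all indices up to some $n=n_{j-1}$ have been dealt with, where $n_0=N_0$. We let $N=N_j$ be the first cut that lies above $n$ and above all windows assigned so far, and we declare $(n,N]$ active. This ensures that all windows consist of active indices. All levels used in the stage will exceed $N$, and hence will exceed all earlier levels. The stage ends at some index $n_j>N$, and its windows lie above $n_j$. Since $N_{j+1}\ge T(N_j)$ and $N_0$ is large, we have $j\le\log N_j$.

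\begin{prop}\label{prop:stages}
For each $j\ge1$, let $1\le X_j\le j$, and let $\phi_j:(0,X_j]\to[0,X_j]$ be non-decreasing. Suppose that $\phi_j(0+)\le X_j/2$ and that $\phi_j$ satisfies \eqref{eq:admissible} for $x\le X_j$. Then there is a valid construction in stages such that, with $S_j=N_j\lceil\log N_j\rceil$, we have $n_j=\lfloor X_jS_j\rfloor$ and
\begin{equation}\label{eq:stageprofile}
f_\sigma(i)=S_j\phi_j(i/S_j)+O(N_j)\qquad\text{for every active }i\in(n_{j-1},n_j].
\end{equation}
Every quiet index in $(n_{j-1},n_j]$ has active indices from this interval within distance $N_j$ on both sides.
\end{prop}

\begin{proof}
We describe stage $j$, dropping the subscript from $N$, $S$, $X$ and $\phi$, and writing $\kappa=\phi(0+)$. Note that $XS\le N^2$. Let $K$ be the first cut with $K\ge\max\{N,\kappa S\}$. By \eqref{eq:gaps}, $K\le\kappa S+2N<n_j$.

Declare quiet those blocks in $(N,K]$ that contain no multiple of $N$, and declare all other indices in $(N,n_j]$ active. This gives the last assertion. By \eqref{eq:gaps} again, the number of active indices in $[1,K]$ is at most $N+O(\log^4N)\le2N$. Give each active $i\in(n_{j-1},n_j]$ the level
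\[
g(i)=\lceil S\phi(i/S)\rceil+3N.
\]
All requests in the stage have size $3N$, which accommodates these indices and levels.

Each active individual $v$ of index $i\le K$ forms its own batch, and we include in $U_v$ all quiet individuals of its gender in $(i,K]$. Then $|U_v|\le K<\kappa S+3N\le g(i)$, so \eqref{eq:budget} holds.

The individuals in $(K,n_j]$ form a single batch, for which $|U_v|\le2N$. For a set $J$ of size $r$, the sum in \eqref{eq:budget} is at least
\[
\sum_{i=K+1}^{K+r}S\phi(i/S)\ge S^2\int_{K/S}^{(K+r)/S}\phi\ge S^2\int_\kappa^{\kappa+r/S}\phi\ge\frac{r^2}{2}.
\]

The only quiet indices between a low individual of index $i$ in this stage and its partner are those in $(i,K]$. So the construction is valid, and \eqref{eq:stageprofile} follows from Lemma \ref{lem:valid}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:limits}]
If $\kappa=\infty$, apply Theorem \ref{thm:profiles}.i with $f(n)=n^2$. Otherwise, for $j\ge2\kappa$ take $X_j=j$ and $\phi_j=\min\{\phi,j\}$. Truncation preserves \eqref{eq:admissible} for $x\le j$, since once $\phi_j$ has reached $j$ the left side grows at rate $j\ge x-\kappa$. For $j<2\kappa$ take $X_j=1$ and $\phi_j\equiv1/2$. We have $n_{j-1}<N_j=o(S_j)$. Proposition \ref{prop:stages} and the monotonicity of $f_\sigma$ therefore give, for all $0<x'<x<x''$,
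\[
\phi_j(x')-o(1)\le f_\sigma(\lceil xS_j\rceil)/S_j\le\phi_j(x'')+o(1)\qquad\text{as }j\to\infty.
\]
Hence $\phi$ is a scaling limit of $\sigma$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:rates}, and of sharpness in Theorem \ref{thm:profiles}]
The pair $(\infty,\infty)$ is obtained from $f(n)=n^2$. Next suppose that $0<\alpha<\infty$, that $\alpha\le\beta\le\infty$, and that \eqref{eq:region} holds; for $\beta=\infty$ this means $\alpha\ge1/2$. Let $m_0=0$ and $m_j=j!$ for $j\ge1$, and put
\[
f(x)=\min\{\beta x,\alpha m_j\}\quad\text{for real }x\in(m_{j-1},m_j],\qquad F(x)=\int_0^xf.
\]
Then $f$ is non-decreasing, and $f(n)/n$ has lower limit $\alpha$ and upper limit $\beta$. Also
\[
F(m_j)/m_j^2\to\alpha-\alpha^2/(2\beta)\ge1/2.
\]
Let $c<1$. Since $f(x)/x$ is non-increasing on $(m_{j-1},m_j]$, the function $F(x)-cx^2/2$ attains its minimum over $[m_{j-1},m_j]$ at an endpoint. It is thus non-negative for all large $x$. This proves \eqref{eq:test}, so Theorem \ref{thm:profiles}.i provides a matching with growth rates $(\alpha,\beta)$.

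There remain the pairs $(\alpha,\infty)$ with $1/3\le\alpha\le1/2$. Take $X_j=1$ and $\phi_j\equiv\alpha$ in Proposition \ref{prop:stages}. Condition \eqref{eq:admissible} holds for $x\le1$ because $\alpha\ge(1-\alpha)/2$. We obtain
\[
f_\sigma(i)=(\alpha+o(1))S_j\qquad\text{uniformly for }i\in(S_{j-1},S_j].
\]
As $S_j/S_{j-1}\to\infty$, the growth rates are $(\alpha,\infty)$.

Finally, consider this matching for $\alpha=1/3$. By the definition of $N_j$ and \eqref{eq:gaps}, we have $\log_QS_j\sim\log_QN_j\sim S_{j-1}/3$. Hence $\limsup\frac1n\log_Qf_\sigma(n)=1/3$. However, $\sum_{i\le S_j}f_\sigma(i)\le(\frac13+o(1))S_j^2$, so $f_\sigma$ violates \eqref{eq:test}.
\end{proof}

It remains to show that the error term in Theorem \ref{thm:main} cannot be improved. Only $O(N)$ edges enter a stage from below, and $N$ can be arbitrarily small compared with the length of the stage. A positive fraction of the indices, depending on $N$, can then be made quiet at no cost to those edges.

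\begin{proof}[Proof of the last assertion of Theorem \ref{thm:main}]
We describe one stage, starting from $n<N$. Let $K>N$ be a cut, to be chosen large in terms of $N$ and the sequence $(\eps_m)$. Declare $(N,K]$ quiet. Every active index in the stage has level $K+N$, and every request has size $K$. Let $Z$ initially be the set of indices in $(K,5K/4]$ that form blocks of size one. By \eqref{eq:singletons}, $|Z|\ge\rho_0K$.

Treat the individuals in $(n,N]$ one at a time. For an unmatched $v$, include in $U_v$ all individuals of its gender in $(N,K]$. Then $|U_v|\le K$, and \eqref{eq:budget} holds. Let $Z_v$ consist of the individuals of its gender with indices in the current set $Z$. After choosing $v^*$, remove from $Z$ the indices of those members of $Z_v$ who are compatible with $v^*$. There are at most $2N$ such steps, so the final size $z$ of $Z$ satisfies
\[
\rho K\le z\le K/4,\qquad\text{where }\rho=\rho_0(q/2)^{2N}.
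\]

Declare $Z$ quiet, and end the stage at $n'=3K+\lfloor z/2\rfloor$. The remaining indices in $(K,n']$ are active and form one batch. There are at most $2K-z/2$ of them. If $v$ has index at most $5K/4$, include in $U_v$ the individuals of its gender with indices in $Z$. Each $U_v$ has at most $N$ high members, so for a set $J$ of size $r$ the sum in \eqref{eq:budget} is at least
\[
rK-z\min\{r,K/4\}.
\]
If $r\le K$, this is at least $3rK/4\ge r^2/2$. If $K\le r\le2K-z/2$, it is at least $r^2/2$ because
\[
rK-\frac{r^2}{2}=\frac{r(2K-r)}{2}\ge\frac{Kz}{4}.
\]
So the batch gives a request. Every high individual created in the stage is incompatible with all quiet individuals between it and its partner, and the construction is valid.

The index $n'$ is active, so Lemma \ref{lem:valid} gives $h_\sigma(n')\le K+N+O(\sqrt K)$, whatever the later stages may be. On the other hand, $n'\ge(3+\rho/2)K-1$. Since $\rho$ does not depend on $K$, we may choose $K$ so large that
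\[
\frac{h_\sigma(n')}{n'}\le\frac1{3+\rho/4}\le\frac13-\eps_{n'}.
\]
Doing this at every stage completes the proof.
\end{proof}

\end{document}
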